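\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rbt}{R_{\mathrm{BT}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Berger--Tung Compression Is Optimal for\\ Large Random Gaussian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the distributed rate-distortion function of $K$ Gaussian sources with covariance $PHH^T+I$, where $H$ has i.i.d. Gaussian entries and $K\to\infty$. The decoder knows $H$ and each encoder knows its own row. Groups of $o(K)$ encoders may also cooperate fully. We show that every such code, of any blocklength, is asymptotically dominated by Berger--Tung compression with time-shared Gaussian test channels. This holds at every rate and signal-to-noise ratio, and simultaneously for all weightings of the squared error by a function of the covariance matrix. In particular, lattice binning gives no first-order gain. We obtain explicit rate-distortion functions for reconstructing the observations, for reconstructing the underlying signal, and for conditionally unbiased reconstruction. The proof rests on a conditional central limit theorem for random combinations of dependent vectors whose error per coordinate does not depend on their length.
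\end{abstract}

\section{Introduction}

In distributed lossy compression, several encoders observe correlated sources and describe them separately to a common decoder. The standard scheme, due to Berger and Tung~\cite{berger,tung}, quantizes each source and bins the result. For Gaussian sources under squared error, it has been asked since the 1970s how close this scheme is to the best possible one.

The scheme is known to be optimal for two encoders~\cite{wtv} and for noisy observations of one scalar~\cite{oohama05,ptr}. Its sum-rate is also optimal for certain symmetric sources, and under matching conditions on the covariance and the distortions~\cite{wtv,wcw,yzx,oohama14}. See~\cite{zhou} for symmetric sources with many encoders. On the other hand, lattice codes can beat it when the decoder wants a linear function of the sources~\cite{kp,wagner}.\footnote{In~\cite{xw} the Gaussian Berger--Tung region is stated to be tight for every vector Gaussian CEO problem with a trace constraint. A change of variables turns the trace into any positive definite weighting, and we could not reconcile that statement, in its full generality, with the lattice gain of~\cite{kp}. We do not use it.} These results leave open what happens for a source with no special structure.

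Ordentlich and Erez~\cite{oe} met this difficulty when they introduced integer-forcing source coding. Their main example has covariance $PHH^T+I$ with an i.i.d. Gaussian matrix $H$, as in a network of sensors or relays. Having no converse, they compared their scheme with a Berger--Tung benchmark. They pointed out that the benchmark need not be a lower bound, and that it was unknown whether structured codes can beat Berger--Tung compression with symmetric rates and distortions.

In this work we solve this example in the limit of many encoders, when each encoder knows its own row of $H$. The integer-forcing encoders are of this kind, since they depend on $H$ only through their common rate. Let $\mu$ be the limiting spectral law of the covariance matrix. For the ordinary squared error, the optimal rate and distortion per encoder are
\begin{align}
R=\frac12\int\log(1+\lambda x)\,d\mu(x),\qquad D=\int\frac{x}{1+\lambda x}\,d\mu(x),\qquad \lambda\ge0. \label{eq:intro}
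\end{align}
No matching condition is needed. The same converse covers linear functions of the sources that are given by a function of the covariance matrix. This includes the directions of least variance, where lattice codes gain for fixed $K$. It also solves the conditionally unbiased problem of~\cite{oe} in this limit. There the benchmark turns out to be exact at small distortion, but not always at large distortion.

Our approach is a cavity argument. We remove one encoder and show that its observation is nearly Gaussian given the messages of the others. Such arguments are well developed for estimation from random measurements~\cite{rp,bkmmz,aubin}, including quantized ones~\cite{kr}. They rely on the Gaussianity of random projections~\cite{reeves} and the linearity of the associated regressions~\cite{hl}. Those works treat a fixed measurement channel, or projections whose dimension is small compared with the system. A source coding converse must handle all codes, with a blocklength $n$ that may be far larger than $K$. Lemma~\ref{lem:clt} supplies the required estimate uniformly in $n$. Its proof combines the device of revealing a few random observations, known as pinning~\cite{montanari}, with the Hermite expansion used by Brown and Barron~\cite{barron}.

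Section~\ref{sec:problem} defines the problem, and Section~\ref{sec:prelim} collects the tools. The main theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:apps} derives the rate-distortion functions, and the Appendix proves Lemma~\ref{lem:clt}.

\textit{Notation.} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_F$ for the Frobenius norm. For a random vector or matrix, $\|V\|_2^2=\E\|V\|_F^2$. The semidefinite order is $\preceq$. Logarithms are natural.

\section{Problem Statement}
\label{sec:problem}

Fix $P>0$ and $\alpha>0$, and let $K,m\to\infty$ with $K/m\to\alpha$. The blocklength $n=n_K$ is arbitrary. Let $S\in\RR^{n\times m}$, $H\in\RR^{K\times m}$ and $Z\in\RR^{n\times K}$ be independent, with i.i.d. centered Gaussian entries of variances $P$, $1/m$ and $1$, respectively. Encoder $k$ observes
\begin{align*}
x_k=Sh_k+z_k\in\RR^n,
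\end{align*}
where $h_k^T$ is the $k$th row of $H$ and $z_k$ is the $k$th column of $Z$. Thus $X=[x_1\cdots x_K]=SH^T+Z$. The matrix $H$ is fixed throughout the block. Given $H$, the rows of $X$ are i.i.d. with covariance $\bK=PHH^T+I$. We put $W=H^TH$.

\begin{definition}[Local code]
The encoders are divided into fixed groups of size at most $\beta=o(K)$. Each group $\Gamma$ forms a message, possibly at random, from $(h_k,x_k)_{k\in\Gamma}$. The decoder knows $H$ and the collection $M$ of all messages. A sequence of such codes has rate $R$ if $I(X;M|H)\le nK(R+o(1))$.
\end{definition}

The usual setting is $\beta=1$, with each encoder sending $nR$ nats. All terminals may share a random seed that is independent of $(S,H,Z)$. Whenever we condition on messages, we also condition on the seed.

Let $\hat X=\E[X|M,H]$ and $\hat S=\E[S|M,H]$. For a bounded continuous $f\ge0$, define
\begin{align*}
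D_x(f)=\frac{\E\tr (X-\hat X)f(\bK)(X-\hat X)^T}{nK},\qquad
D_s(f)=\frac{\E\tr (S-\hat S)f(W)(S-\hat S)^T}{nm}.
\end{align*}
The choice $f=1$ gives the ordinary squared errors. In general, $D_x(f)$ is the least error in reconstructing the linear function $Xf(\bK)^{1/2}$.

The Gaussian test channel $u_k=\sqrt\lambda\,x_k+\mathcal N(0,I)$ has Berger--Tung sum-rate $\frac12\log\det(I+\lambda\bK)$. Per encoder, this converges to
\begin{align*}
\Rbt(\lambda)=\frac12\int\log(1+\lambda x)\,d\mu(x),
\end{align*}
where $\mu$ is the limiting spectral law of $\bK$. The benchmark of~\cite{oe} at distortion $D$ tends to $\Rbt(1/D)$.

\section{Preliminaries}
\label{sec:prelim}

We first recall some facts on random matrices~\cite{tv}. The spectral law of $W$ converges to a Marchenko--Pastur law $\mu_W$. Both $\mu$ and $\mu_W$ have compact support. The norm $\|H\|$ converges in probability and has bounded moments. For $y\ge0$, the integral $\delta(y)=\int(1+yw)^{-1}d\mu_W(w)$ is the unique solution in $(0,1]$ of
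\begin{align}
\frac1\delta=1+\frac{\alpha y}{1+y\delta}.\label{eq:mp}
\end{align}
With each $\lambda\in[0,\infty]$ we associate
\begin{align*}
b=\frac{\lambda}{1+\lambda},\qquad d=P\delta(bP),\qquad v=1+d,\qquad j=\frac{b}{1+bd}.
\end{align*}
Then~\eqref{eq:mp} reads $1/d=1/P+\alpha j$. The map $\lambda\mapsto d$ is a decreasing bijection onto the compact interval
\begin{align*}
\mathcal I=\Big\{d>0:\ 0\le\frac1d-\frac1P\le\frac{\alpha}{1+d}\Big\}.
\end{align*}
We shall use the identities
\begin{align}
\int\frac{x\,d\mu(x)}{1+\lambda x}&=\frac{v}{1+\lambda v}=v-v^2j,\label{eq:id1}\\
\int\frac{d\mu_W(w)}{(1+\gamma w)(1/P+bw)}&=\delta(\gamma)\Big(\frac1P+\frac{\alpha j}{1+\gamma\delta(\gamma)}\Big)^{-1},\qquad\gamma\ge0,\label{eq:id2}\\
\Rbt(\lambda)&=\frac12\log(1+\lambda v)+\frac1{2\alpha}\Big(\frac dP-1-\log\frac dP\Big).\label{eq:id3}
\end{align}
For~\eqref{eq:id1} and~\eqref{eq:id3}, note that $HH^T$ and $W$ have the same nonzero eigenvalues, and that $1+\lambda x=(1+\lambda)(1+bPw)$ when $x=1+Pw$. Then use~\eqref{eq:mp} and the Shannon transform of $\mu_W$~\cite{tv}. The left side of~\eqref{eq:id2} equals $P(y\delta(y)-\gamma\delta(\gamma))/(y-\gamma)$ with $y=bP$. To evaluate it, write~\eqref{eq:mp} as $1/y=1/(y\delta)-\alpha/(1+y\delta)$ and subtract the equations for $y$ and $\gamma$.

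Next, let a square-integrable vector $V$ be observed as $\sqrt t\,V+\mathcal N(0,I)$, along with side information that is jointly with $V$ independent of the noise. The conditional mutual information $I(t)$ and the minimum mean squared error satisfy~\cite{gsv,pp}
\begin{align}
I'(t)=\tfrac12\,\mathrm{mmse}(t),\qquad \mathrm{mmse}'(t)=-\E\|\Cov(V|\text{observations})\|_F^2.\label{eq:immse}
\end{align}

Our main tool concerns an arbitrary random matrix $S\in\RR^{n\times m}$. For a $\sigma$-field $\cF$ and an $\cF$-measurable $m\times m$ matrix $A\succeq0$, define the $n\times n$ error matrix
\begin{align*}
C_A(\cF)=\frac1m\,\E\big[(S-\E[S|\cF])\,A\,(S-\E[S|\cF])^T\,\big|\,\cF\big].
\end{align*}

\begin{definition}[Probe]
Let $L\ge1$ be an integer and $0<\tau\le1$. Draw $\ell$ uniformly from $\{1,\dots,L\}$, $t$ uniformly from $[0,\tau]$, vectors $g_i\sim\mathcal N(0,I_m/m)$, and a standard Gaussian matrix $N$, all independently of everything else. The probe is
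\begin{align*}
\cS=\sigma\big(\ell,\ t,\ \sqrt t\,S+N,\ (g_i,Sg_i)_{i\le\ell}\big).
\end{align*}
Each pair $(g_i,Sg_i)$ is called a pin.
\end{definition}

\begin{lemma}[Conditional central limit theorem]
\label{lem:clt}
Let $S$ have any distribution with $\|S\|_2^2\le nmP$. Let $\cB$ be any side information, and let $A$ be $\cB$-measurable with $0\preceq A\preceq I$. Put $\cF=\cB\vee\cS$, $\bar S=\E[S|\cF]$ and $G=(I+C_I(\cF))^{-1}$. Let $y=Sh+z$, where $h\sim\mathcal N(0,I_m/m)$ and $z\sim\mathcal N(0,I_n)$ are independent of each other and of $(S,\cF)$. Then
\begin{align*}
\big\|\E[z|y,h,\cF]-G(y-\bar Sh)\big\|_2^2&\le\frac{\kappa n}{\sqrt{L\tau}},\\
\big\|G\big(\E[(S-\bar S)Ah|y,h,\cF]-C_A(\cF)\,G(y-\bar Sh)\big)\big\|_2^2&\le\frac{\kappa n}{\sqrt{L\tau}},
\end{align*}
where $\kappa$ depends only on $P$.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

The vector $-\E[z|y,h,\cF]$ is the score of $y$ given $(h,\cF)$. So the first bound says that $y$ is conditionally Gaussian, in Fisher information per coordinate. The columns of $S$ may be dependent codewords of any length.

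\section{Optimality of Berger--Tung Compression}
\label{sec:main}

\begin{theorem}
\label{thm:main}
For every sequence of local codes of rate $R$, there are a subsequence and a probability measure $\pi$ on $[0,\infty)$ such that
\begin{align}
\int\Rbt(\lambda)\,d\pi(\lambda)\le R\label{eq:rate}
\end{align}
and, along the subsequence, for every bounded continuous $f\ge0$,
\begin{align}
\liminf D_x(f)&\ge\iint\frac{f(x)\,x}{1+\lambda x}\,d\mu(x)\,d\pi(\lambda),\label{eq:Dx}\\
\liminf D_s(f)&\ge\iint\frac{f(w)}{1/P+bw}\,d\mu_W(w)\,d\pi(\lambda).\label{eq:Ds}
\end{align}
Conversely, for every $\pi$ satisfying~\eqref{eq:rate}, there are local codes with $\beta=1$, sending $n(R+o(1))$ nats per encoder, whose distortions have upper limits at most the right sides of~\eqref{eq:Dx} and~\eqref{eq:Ds}.
\end{theorem}

The measure $\pi$ will be read off from the eigenvalues of the decoder's $n\times n$ error matrix. Each eigenvector then behaves like a time slot with its own Gaussian test channel. Below, all error terms are uniform in $n$ and in the encoder index $k$.

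\subsection{Side information}

Set $\tau=(\beta/m)^{1/4}$ and $L=\lceil\sqrt{\beta m}\rceil$. Then $\tau\to0$, $L\tau\to\infty$, $\beta/L\le\tau^2$ and $L/m=O(\tau^2)$. We give the decoder the probe $\cS$, and also $X'=\sqrt{t'}X+N'$. Here $t'$ is uniform on $[0,\tau]$ and $N'$ is standard Gaussian, both independent of everything else. Let
\begin{align*}
\cD=\sigma(H,M,t',X')\vee\cS,\qquad \tilde V=V-\E[V|\cD].
\end{align*}
Side information cannot increase $D_x(f)$ or $D_s(f)$. It therefore suffices to compute the errors given $\cD$.

Given $H$, the pins carry at most $\frac{nL}2\log(1+P\|H\|^2)$ nats about $X$. The two noisy observations carry $O(nK\tau)$ nats. The messages, the probe and $X'$ are conditionally independent given $(X,H)$, so
\begin{align}
I(X;\cD|H)\le nK(R+o(1)).\label{eq:info}
\end{align}
Integrating~\eqref{eq:immse} over $t$ gives $\E[\|\Cov(S|\cD)\|_F^2\,|H]\le nmP/\tau$, where $S$ is viewed as one vector. Integrating over $t'$ gives $\E\|\Cov(X|\cD)\|_F^2\le nK(1+P)/\tau$. Since $z_k=x_k-Sh_k$ and $\E\|H\|^4=O(1)$, it follows that
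\begin{align}
\frac1K\sum_k\E\|\Cov(a_k|\cD)\|_F^2=O(n/\tau)\qquad\text{for }a_k=x_k,\ Sh_k,\ z_k.\label{eq:spike}
\end{align}

\subsection{Removing one group}

Let $k$ belong to the group $\Gamma$. Let $\cB_k$ be generated by $t'$ and by the rows, messages and columns of $X'$ of all the other groups. Put $\cF_k=\cB_k\vee\cS$. The variables $(h_i,z_i)_{i\in\Gamma}$ are independent of $(S,\cF_k)$. This is where we use that the code is local.

Fix $\gamma\ge0$. Let $A=(I+\gamma W)^{-1}$, and let $A_k$ be the same matrix with the rows of $\Gamma$ deleted from $H$. Write
\begin{align*}
C=C_I(\cD),\quad Q=C_A(\cD),\quad C_k=C_I(\cF_k),\quad Q_k=C_{A_k}(\cF_k),\quad G_k=(I+C_k)^{-1}.
\end{align*}
Note that $0\preceq Q\preceq C$ and $0\preceq Q_k\preceq C_k$.

\begin{definition}[Stable matrix]
A $\cD$-measurable $n\times n$ matrix $Y$ is stable if there are $\cF_k$-measurable matrices $Y_k$ with $\|Y-Y_k\|_2^2=O(n\tau^2)$, and $\|Y\|,\|Y_k\|$ are bounded by a constant. We write $U\simeq V$ if $\E\tr Y(U-V)=o(n)$ for every stable $Y$.
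\end{definition}

Products of stable matrices are stable. Call a function on $[0,\infty)$ \emph{admissible} if it is Lipschitz and eventually constant.

\begin{lemma}
\label{lem:stable}
The matrix $(I+C)^{-1}$ is stable, with approximants $G_k$. For admissible $\varphi$, the matrices $\varphi(C)$ and $\varphi(Q)$ are stable, with approximants $\varphi(C_k)$ and $\varphi(Q_k)$. Also, $\E\tr C_k-\E\tr C=o(n)$.
\end{lemma}

\begin{proof}
Put $V(\cF)=(I+C_{A_k}(\cF))^{-1}$. If $\cB_k\subset\cF\subset\cF'$, then $\E[C_{A_k}(\cF')|\cF]\preceq C_{A_k}(\cF)$. The inverse is operator convex and decreasing, so $\E[V(\cF')|\cF]\succeq V(\cF)\succeq0$. Hence
\begin{align*}
\|V(\cF')-V(\cF)\|_2^2\le\E\tr V(\cF')^2-\E\tr V(\cF)^2 .
\end{align*}
The field $\cD$ contains $\cF_k$. It is contained in the field generated by $\cF_k$, at most $\beta$ further pins $(h_i,Sh_i)_{i\in\Gamma}$, and independent noise. The quantity $\E\tr V^2$ increases with the number of pins and lies in $[0,n]$. Averaging over $\ell$ gives $\|V(\cD)-V(\cF_k)\|_2^2\le n\beta/L$. The same telescoping argument applied to $\E\tr C_I$ gives the last claim.

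Next, $0\preceq A_k-A\preceq I$, and this difference has rank at most $\beta$. As $S$ is independent of $H$, the matrix $C_{A_k}(\cD)-Q\succeq0$ has expected trace at most $nP\beta/m$. So $(I+Q)^{-1}-V(\cD)$ lies between $0$ and $I$, and its expected trace obeys the same bound. Thus $(I+Q)^{-1}$ is stable, and $\gamma=0$ gives the claim for $C$. Finally, an admissible $\varphi(d)$ is a Lipschitz function of $1/(1+d)$. Lipschitz functions of symmetric matrices are Lipschitz in the Frobenius norm.
\end{proof}

Let $Y$ be stable, let $a_k$ be as in~\eqref{eq:spike}, and let $\|a_k'\|_2^2=O(n)$. By Cauchy--Schwarz,
\begin{align*}
|\E\tr(Y-Y_k)\Cov(a_k',a_k|\cD)|\le O(\sqrt n)\big(\|Y-Y_k\|_2\,\|\Cov(a_k|\cD)\|_2\big)^{1/2}.
\end{align*}
With~\eqref{eq:spike}, this allows us to exchange $Y$ for $Y_k$:
\begin{align}
\frac1K\sum_k\big|\E\tr(Y-Y_k)\Cov(a_k',a_k|\cD)\big|=O(n\tau^{1/4}).\label{eq:swap}
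\end{align}

We now apply Lemma~\ref{lem:clt}. Define
\begin{align*}
\bar S_k=\E[S|\cF_k],\quad e_k=x_k-\bar S_kh_k,\quad \Delta_k=\E[e_k|\cD],\quad J_k=G_k\,\E[\Delta_k\Delta_k^T|\cF_k]\,G_k .
\end{align*}
Since $\E[e_ke_k^T|\cF_k]=I+C_k$, we have $0\preceq J_k\preceq G_k$ and
\begin{align}
\E[\Cov(x_k|\cD)|\cF_k]=(I+C_k)-(I+C_k)J_k(I+C_k).\label{eq:covx}
\end{align}
Let $\xi$ be $z_k$ or $SA_kh_k$. Its conditional mean given $(x_k,h_k,\cF_k)$ is an $L^2$ martingale in the number of pins. The other pairs $(h_i,x_i)$ of the group are noisy versions of at most $\beta$ further pins. After averaging over $\ell$, conditioning on them changes this mean by at most $n(1+P)\beta/L$ in squared norm. The rest of $\cD$ is generated from these variables with independent noise. Hence Lemma~\ref{lem:clt} and the tower property give, with errors measured in $\|\cdot\|_2$,
\begin{align}
\E[z_k|\cD]&=G_k\Delta_k+o(\sqrt n),\label{eq:cav1}\\
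G_k\,\E[(S-\bar S_k)A_kh_k|\cD]&=G_kQ_kG_k\Delta_k+o(\sqrt n).\label{eq:cav2}
\end{align}
Finally, $z_k$ is independent of $(S,h_k,\cF_k)$, so
\begin{align}
\E[\Cov(SA_kh_k,z_k|\cD)|\cF_k]=-\E\big[\E[(S-\bar S_k)A_kh_k|\cD]\ \E[z_k|\cD]^T\,\big|\,\cF_k\big].\label{eq:total}
\end{align}

\subsection{An identity for the Gaussian source}

Put $\Sigma=I/P+W$ and $T=S/P-ZH=S\Sigma-XH$. Given $H$, the matrix $T$ is uncorrelated with $X$, and hence independent of it. Its rows are i.i.d. $\mathcal N(0,\Sigma)$.

Given $(X,H)$, the probe is a linear Gaussian observation of $T$. For each row of $T\Sigma^{-1/2}$, it consists of $\ell$ linear functionals and a channel whose signal-to-noise matrix is $t\Sigma^{-1}\preceq\tau PI$. Thus $T_1=\E[T|X,\cD]$ satisfies
\begin{align*}
\|T_1\|_2^2\le n(L+\tau Pm)\,\E\|\Sigma\|=o(nm).
\end{align*}
Given $(X,\cD)$, the remainder $T_0=T-T_1$ has i.i.d. centered Gaussian rows. Their covariance $\Sigma_0\preceq\Sigma$ satisfies $\E\tr(\Sigma-\Sigma_0)=o(m)$. Moreover,
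\begin{align}
\tilde S\Sigma=\tilde XH+T_0+\tilde T_1.\label{eq:decomp}
\end{align}

\begin{lemma}
\label{lem:gauss}
For every $\gamma\ge0$,
\begin{align*}
\frac QP-\frac1m\sum_k\Cov(SAh_k,z_k|\cD)\simeq\delta(\gamma)I .
\end{align*}
\end{lemma}

\begin{proof}
The left side equals $\frac1m\E[\tilde SA\tilde T^T|\cD]$. Substitute~\eqref{eq:decomp} and $\tilde T=T_0+\tilde T_1$. Against a bounded weight $Y$, the terms containing $\tilde T_1$ contribute $o(n)$. The term containing $\tilde X$ and $T_0$ vanishes. What remains is $\frac1m\tr(\Sigma^{-1}A\Sigma_0)I$, and this scalar converges to $\delta(\gamma)$ in $L^1$.
\end{proof}

\subsection{The spectrum of the error matrix}

Take $\gamma=0$. By~\eqref{eq:cav1},
\begin{align*}
\E[(S-\bar S_k)h_k|\cD]=\Delta_k-\E[z_k|\cD]=C_kG_k\Delta_k+o(\sqrt n).
\end{align*}
Combining Lemma~\ref{lem:gauss} with~\eqref{eq:swap} and~\eqref{eq:total}, we obtain for every stable $Y$
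\begin{align}
\E\tr Y\Big(\frac CP-I\Big)+\frac1m\sum_k\E\tr Y_kC_kJ_k=o(n).\label{eq:base}
\end{align}

We first use this to rule out large eigenvalues. Let $Y=\varphi(C)$, where $\varphi\ge0$ is admissible, vanishes on $[0,2P]$, and equals $1$ on $[3P,\infty)$. The sum in~\eqref{eq:base} is then nonnegative, so $\E\tr\varphi(C)C=o(n)$. In particular $\E\tr(C-3P)_+=o(n)$. By Lemma~\ref{lem:stable}, the same holds for $C_k$. By monotonicity of eigenvalues, it also holds for $Q$ and $Q_k$. Therefore
\begin{align}
\E\tr(V-3P)_+=o(n)\qquad\text{for }V=C,\ C_k,\ Q,\ Q_k.\label{eq:ui}
\end{align}
So in a trace against bounded matrices, each of these four may be replaced by its truncation at $3P$. The truncations are covered by Lemma~\ref{lem:stable}. With $\bar J=\frac1K\sum_kJ_k$, equation~\eqref{eq:base} becomes
\begin{align}
C\,(I/P+\alpha\bar J)\simeq I.\label{eq:fixed}
\end{align}

Since $\E\tr C\le nP$, we may pass to a subsequence along which the expected spectral law of $C$ converges weakly to a probability measure $\nu$. Test~\eqref{eq:fixed} against $\varphi(C)$ for admissible $\varphi\ge0$, and use $0\preceq J_k\preceq G_k$. This gives
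\begin{align*}
0\le\int\varphi(d)\Big(1-\frac dP\Big)d\nu(d)\le\alpha\int\varphi(d)\,\frac{d}{1+d}\,d\nu(d).
\end{align*}
Hence $\nu$ is supported on $\mathcal I$. We define $\pi$ as the image of $\nu$ under the bijection $d\mapsto\lambda$. For now, $\pi$ may have an atom at $\infty$.

Extend $1/d$ and $j(d)=(1/d-1/P)/\alpha$ from $\mathcal I$ to nonnegative admissible functions $\chi$ and $j$. The matrix $\chi(C)C-I$ has expected trace norm $o(n)$. Testing~\eqref{eq:fixed} against $Y\chi(C)$ therefore yields
\begin{align}
\bar J\simeq j(C).\label{eq:J}
\end{align}

Now combine~\eqref{eq:swap}, \eqref{eq:covx} and~\eqref{eq:J}. The right side of~\eqref{eq:covx} lies between $0$ and $I+C_k$, so by~\eqref{eq:ui} the eigenvalues of $C_k$ above $4P$ contribute $o(n)$. Using~\eqref{eq:id1}, we get for every admissible $\varphi$
\begin{align}
\frac{\E\tr\tilde X^T\varphi(C)\tilde X}{nK}\to\int\varphi(d)(v-v^2j)\,d\nu(d)=\iint\frac{\varphi(d)\,x}{1+\lambda x}\,d\mu(x)\,d\pi(\lambda).\label{eq:timeweight}
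\end{align}

\subsection{The weighted distortions}

Let $\gamma>0$. We begin by removing the leading factor $G_k$ from~\eqref{eq:cav2}. The residual
\begin{align*}
r_k=\E[(S-\bar S_k)A_kh_k-Q_kG_ke_k\,|\,\cD]
\end{align*}
is the conditional mean of a linear prediction error, so $\E[r_kr_k^T|\cF_k]\preceq C_k$. Splitting the spectrum of $C_k$ at $4P$ gives
\begin{align*}
\|r_k\|_2^2\le(1+4P)^2\|G_kr_k\|_2^2+4\,\E\tr(C_k-3P)_+=o(n).
\end{align*}

Let $H_\Gamma$ consist of the rows of the group of $k$. The matrix inversion lemma gives
\begin{align*}
AH_\Gamma^T=A_kH_\Gamma^T(I+\gamma H_\Gamma A_kH_\Gamma^T)^{-1}.
\end{align*}
Here $H_\Gamma$ is independent of $A_k$ and has $o(m)$ rows. Standard concentration for Gaussian matrices then shows that $\|H_\Gamma A_kH_\Gamma^T-\delta(\gamma)I\|\to0$ in every $L^p$. Since $S$ is independent of $H$,
\begin{align*}
SAh_k=\frac{SA_kh_k}{1+\gamma\delta(\gamma)}+o(\sqrt n).
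\end{align*}
Insert this in Lemma~\ref{lem:gauss}, and apply~\eqref{eq:swap}, \eqref{eq:total}, \eqref{eq:cav1} and~\eqref{eq:ui}. We find
\begin{align*}
Q\Big(\frac IP+\frac{\alpha\bar J}{1+\gamma\delta(\gamma)}\Big)\simeq\delta(\gamma)I .
\end{align*}
The truncation of $Q$ is stable, so~\eqref{eq:J} lets us replace $\bar J$ by $j(C)$. Test the result against the inverse of $I/P+\alpha j(C)/(1+\gamma\delta(\gamma))$. By~\eqref{eq:id2}, we obtain
\begin{align}
\frac{\E\tr\tilde Sf(W)\tilde S^T}{nm}\to\iint\frac{f(w)}{1/P+bw}\,d\mu_W(w)\,d\pi(\lambda)\label{eq:Slimit}
\end{align}
for $f(w)=1/(1+\gamma w)$. The span of these functions is dense in the continuous functions on any compact interval. Also, $\|W\|$ is bounded with probability tending to one, and $\E[\|\tilde S\|_F^2|H]\le nmP$. Hence~\eqref{eq:Slimit} holds for every bounded continuous $f$, which proves~\eqref{eq:Ds}.

To pass to $X$, let $g$ be continuous with compact support. Since $T_0$ is centered given $(X,\cD)$, equation~\eqref{eq:decomp} gives
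\begin{align*}
\|\tilde XHg(W)\|_2^2=\|\tilde S\Sigma g(W)\|_2^2-n\,\E\tr\Sigma g(W)^2+o(nm).
\end{align*}
For $x=1+Pw$ we have $(x/P)^2/(1/P+bw)-x/P=wx/(1+\lambda x)$. So~\eqref{eq:Slimit} implies
\begin{align}
\frac{\E\tr\tilde Xf(\bK)\tilde X^T}{nK}\to\iint\frac{f(x)\,x}{1+\lambda x}\,d\mu(x)\,d\pi(\lambda)\label{eq:Xlimit}
\end{align}
for $f(1+Pw)=wg(w)^2$. The case $f=1$ is~\eqref{eq:timeweight} with $\varphi=1$. These functions again span a dense set on compact intervals. Thus~\eqref{eq:Xlimit} holds for every bounded continuous $f$, which proves~\eqref{eq:Dx}.

\subsection{The rate}

Fix $N<\infty$, and let $\varphi\ge0$ be admissible and equal to $\min(\lambda(d),N)$ on $\mathcal I$. Bound the entropy of $X$ given $\cD$ by its cross-entropy with the Gaussian law of mean $\E[X|\cD]$ and precision $\bK^{-1}\otimes I+I\otimes\varphi(C)$. This gives
\begin{align*}
2I(X;\cD|H)\ge\E\log\det\big(I+\bK\otimes\varphi(C)\big)+nK-\E\tr\tilde X\bK^{-1}\tilde X^T-\E\tr\tilde X^T\varphi(C)\tilde X .
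\end{align*}
Divide by $nK$, and apply~\eqref{eq:info}, \eqref{eq:timeweight} and~\eqref{eq:Xlimit}. With $\lambda_N=\min(\lambda,N)$, we get
\begin{align*}
2R\ge\iint\Big(\log(1+\lambda_Nx)+1-\frac{1+\lambda_Nx}{1+\lambda x}\Big)d\mu\,d\pi\ge2\int\Rbt(\lambda_N)\,d\pi .
\end{align*}
Letting $N\to\infty$ proves~\eqref{eq:rate} and shows that $\pi(\{\infty\})=0$. This completes the converse.

\subsection{Achievability}

By time-sharing and approximation, it suffices to treat a single $\lambda>0$. For fixed $H$, the Berger--Tung theorem~\cite{berger,tung,ek} achieves the distortions of the test channels $u_k$ at a common rate $R'$, provided that $|U|R'>I(x_U;u_U|u_{U^c})$ for every nonempty set $U$ of encoders. Here the informations are per sample. The random codebook of encoder $k$ depends only on $|h_k|$, and the bins are uniform, so the code is local.

Put $F(H)=\frac12\log\det(I+bPH^TH)$, and let $H_{U^c}$ be $H$ with the rows in $U$ set to zero. Then
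\begin{align*}
I(x_U;u_U|u_{U^c})=\tfrac12|U|\log(1+\lambda)+F(H)-F(H_{U^c}).
\end{align*}
By submodularity and exchangeability of the rows, the mean of this quantity is at most $|U|(\Rbt(\lambda)+o(1))$. Its gradient in $H$ has rank at most $2|U|$ and operator norm at most $\sqrt P$. By Gaussian concentration, it exceeds its mean by $\epsilon|U|$ with probability at most $\exp(-\epsilon^2|U|m/(4P))$. There are at most $K^a$ sets of size $a$. So for $R'>\Rbt(\lambda)$, all the constraints hold with probability tending to one. For the remaining $H$ the decoder outputs zero.

For each $K$, take $n$ large. The error covariances of the test channels are $(\bK^{-1}+\lambda I)^{-1}$ for $X$ and $(I/P+bW)^{-1}$ for $S$. These give the right sides of~\eqref{eq:Dx} and~\eqref{eq:Ds}, and Theorem~\ref{thm:main} is proved.

\section{Examples and Applications}
\label{sec:apps}

\subsection{Reconstructing the observations}

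Let $D(\lambda)=\int x/(1+\lambda x)\,d\mu(x)$. The next result proves~\eqref{eq:intro}, and shows that averaging over $H$ hides no favorable realizations.

\begin{corollary}
The least asymptotic distortion $D_x(1)$ of local codes of rate $\Rbt(\lambda)$ is $D(\lambda)$. Moreover, if each encoder sends $n\Rbt(\lambda)$ nats, then for every $\epsilon>0$ the distortion given $H$ exceeds $D(\lambda)-\epsilon$ with probability tending to one.
\end{corollary}

\begin{proof}
Put $m_i=\int(x/(1+\lambda x))^id\mu$. Along the curve, $-d\Rbt/dD=m_1/(2m_2)$. This increases with $\lambda$, because $2m_1m_3>m_2^2$. So the curve is convex, and the first claim follows from Theorem~\ref{thm:main} and Jensen's inequality.

For the second claim, fix $\theta>0$ and let $X''=\sqrt\theta X+N''$ with fresh standard noise. Let $\Phi(H)$ be the information $I(X;X''|M)$ for the given $H$. Deleting a group $\Gamma$ from the system changes $\Phi$ by at most
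\begin{align*}
n|\Gamma|\Rbt(\lambda)+\frac{n\theta}2\sum_{k\in\Gamma}(1+P|h_k|^2).
\end{align*}
The Efron--Stein inequality gives $\mathrm{Var}\,\Phi=O(n^2K\beta)=o(n^2K^2)$. By~\eqref{eq:immse}, the distortion given $H$ is at least $2\Phi(H)/(\theta nK)$. The mean of this ratio is at least the distortion of the local code $(M,X'')$, whose rate is at most $\Rbt(\lambda)+\theta(1+P)/2$. Apply the first claim and Chebyshev's inequality, and let $\theta\to0$.
\end{proof}

\subsection{Reconstructing the underlying signal}

For $f=1$, the right side of~\eqref{eq:Ds} is the mean of $d$. Since $1/(1+\lambda v)=1-vj$, equation~\eqref{eq:id3} expresses the rate as a convex decreasing function of $d$. This gives a closed form for the vector CEO problem.

\begin{corollary}
For $\min\mathcal I<D\le P$, the least rate at which local codes achieve $D_s(1)\le D$ is
\begin{align*}
\frac1{2\alpha}\Big(\frac DP-1-\log\frac DP\Big)-\frac12\log\Big(1-\frac{(1+D)(P-D)}{\alpha PD}\Big).
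\end{align*}
\end{corollary}

\begin{example}
Let $\alpha=1$, and let $P\to\infty$ with $D/P=\epsilon$. The rate tends to $\log(1/\epsilon)-(1-\epsilon)/2$. A single encoder that sees $X$ and $H$ needs only $\frac12\log(1/\epsilon)$. For small $\epsilon$, distributed encoding therefore nearly doubles the rate, whatever local code is used.
\end{example}

\subsection{Conditionally unbiased reconstruction}

We now turn to the problem posed in~\cite{oe}. We require the estimate $\check X$ to be asymptotically conditionally unbiased, meaning that
\begin{align*}
\|\E[\check X|X,H]-X\|_2^2=o(nK).
\end{align*}
This expectation averages over the seed. The distortion is $\limsup\|\check X-X\|_2^2/(nK)$.

\begin{corollary}
Let $a_\pi(x)=\int\lambda/(1+\lambda x)\,d\pi(\lambda)$. The infimum of the rates at which local codes achieve unbiased distortion $D$ is
\begin{align*}
R_{\mathrm{u}}(D)=\inf\Big\{\int\Rbt\,d\pi\ :\ \int\Big(\frac1{a_\pi(x)}-x\Big)d\mu(x)\le D\Big\}.
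\end{align*}
For $D\le1/3$, and for all $P$ and $\alpha$, this equals the benchmark $\Rbt(1/D)$.
\end{corollary}

\begin{proof}
Take $\pi$ from Theorem~\ref{thm:main}. For a bounded continuous $g$, put $V=\E[X\bK^{-1}g(\bK)|M,H]$. Unbiasedness gives $\E\tr\check XV^T/(nK)\to\int g\,d\mu$. By~\eqref{eq:Dx}, $\limsup\|V\|_2^2/(nK)\le\int g^2a_\pi\,d\mu$. Also, $\|\check X-X\|_2^2=\|\check X\|_2^2-\|X\|_2^2+o(nK)$. Since $\|\check X-V\|_2^2\ge0$,
\begin{align}
D\ge\int(2g-g^2a_\pi-x)\,d\mu.\label{eq:unb}
\end{align}
The supremum over $g$ is $\int(1/a_\pi-x)\,d\mu$, which proves the converse.

For achievability, time-share according to $\pi$, and multiply the linear estimate of $X$ on the right by $(\bK a_\pi(\bK))^{-1}$. For fixed $K$ and $n\to\infty$, joint typicality gives $X^T\check X/n\to\bK$ and $\check X^T\check X/n\to a_\pi(\bK)^{-1}$. This yields the stated distortion. Let all encoders first apply a common Haar rotation of $\RR^n$, which the decoder undoes. Then $\E[\check X|X,H]$ has its columns in the column space of $X$. It thus equals the conditional mean of $X(X^TX)^{-1}X^T\check X$, which differs from $X$ by $o(\sqrt n)$ in $\|\cdot\|_2$.

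Finally, put $q=1/\lambda$ and take $g(x)=x+D$ on the support of $\mu$. Then~\eqref{eq:unb} reads $\int\psi\,d\pi\le D$, where
\begin{align*}
\psi(q)=\int\Big(x+2D-\frac{(x+D)^2}{x+q}\Big)d\mu(x),\qquad\psi(D)=D.
\end{align*}
Put $r(q)=\Rbt(1/q)$. It suffices to show that $\psi'/(-r')$ is nondecreasing, since then $r+c\psi$ is minimized at $q=D$ for some $c>0$. The logarithmic derivative of this ratio is $1/q+E_2-2E_1$. Here $E_1$ and $E_2$ are the averages of $1/(x+q)$ under $\mu$ reweighted by $(x+D)^2/(x+q)^2$ and by $x/(x+q)$, respectively. If $q\le1$, then $2E_1\le1/q$, because $x\ge1$. If $q>1$ and $D\le1/3$, the ratio of the first weight to the second increases on $x\ge1$. Then $E_1\le E_2$ and $E_1\le1/q$, which completes the proof.
\end{proof}

\begin{example}
The benchmark can be beaten at large distortion. Take $\alpha=2$ and $D=P\to\infty$. Half of the mass of $\mu$ is at $x=1$, and the rest is at values of order $P$. Use $\lambda=1$ for a fraction $P^{-1/2}$ of the time, and $\lambda=2/(3P)$ otherwise. The unbiased distortion is at most $(3/4+o(1))P$. The rate is $\Rbt(2/(3P))+o(1)$, which stays below $\Rbt(1/P)$ by a constant.
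\end{example}

\subsection{Joint source-channel coding}

Suppose that each encoder reaches the decoder through its own Gaussian channel, with one channel use per sample, as in~\cite{oe}. The channel outputs form a local code of rate $\frac12\log(1+\mathsf{SNR})$. Theorem~\ref{thm:main} therefore applies at this rate. When the SNR is known, separate source and channel coding is asymptotically optimal for all the distortion measures above.

\section{Summary and Conclusions}

We have determined the limits of distributed compression for a large Gaussian network with random observation vectors and local knowledge of them. Every code has the error spectrum of time-shared Gaussian test channels, once the decoder receives a vanishing amount of side information per sample. It must also spend at least the corresponding rate. Structured binning can thus reduce complexity in this setting, but it cannot reduce the rate to first order.

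Two restrictions remain. The theorem is asymptotic in $K$, with $P$ fixed. It also does not cover encoders that are designed with knowledge of the entire matrix $H$, since the removed group must be independent of the other encoders. Whether such knowledge helps for a typical large matrix is not settled here.

\appendix[Proof of Lemma~\ref{lem:clt}]

We treat both bounds together by letting $(\xi,V)$ be $(z,I)$ or $(SAh,G)$. Fix $t$, and let $\cF_\ell$ denote $\cF$ with exactly $\ell$ pins. Put $u=Sh$ and
\begin{align*}
\rho_\ell=\E[\xi|y,h,\cF_\ell],\qquad\epsilon_\ell=\|\rho_{\ell+1}-\rho_\ell\|_2 .
\end{align*}
The $\rho_\ell$ form a martingale, so $\sum_{\ell\ge0}\epsilon_\ell^2\le n(1+P)$.

\textit{Step 1: Rotation.} Take two independent copies $(h_1,z_1)$ and $(h_2,z_2)$ of $(h,z)$. For $c=\cos\theta$ and $s=\sin\theta$, put
\begin{align*}
(h_\theta,z_\theta)=c(h_1,z_1)+s(h_2,z_2),\qquad(h_\perp,z_\perp)=-s(h_1,z_1)+c(h_2,z_2).
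\end{align*}
These are again two independent copies. The variables $u,y,\xi$ rotate in the same way. Let $\rho^1,\rho^2,\rho^\theta$ be the corresponding versions of $\rho_\ell$, and let $\cG=\sigma(\cF_\ell,h_1,h_2,y_1,y_2)$.

The field $\cG$ contains $\sigma(\cF_\ell,h_\theta,y_\theta)$. It is contained in the field obtained by adding the pin $(h_\perp,u_\perp)$ and the independent noise $z_\perp$. Hence $\|\rho^\theta-\E[\xi_\theta|\cG]\|_2\le\epsilon_\ell$ for every $\theta$. Since $\xi_\theta=c\xi_1+s\xi_2$,
\begin{align}
\|\rho^\theta-c\rho^1-s\rho^2\|_2\le3\epsilon_\ell.\label{eq:rot}
\end{align}

\textit{Step 2: Linearity in the noise.} Given $(h,u,\cF_\ell)$, expand $\rho_\ell$ in Hermite polynomials of $z$:
\begin{align*}
\rho_\ell=a_\ell+\Theta_\ell z+r_\ell .
\end{align*}
The vector $a_\ell$ and the matrix $\Theta_\ell$ depend only on $(h,u,\cF_\ell)$, and $r_\ell$ collects the terms of degree at least two. Use~\eqref{eq:rot} with $\theta=\pi/4$, conditionally on $(\cF_\ell,h_1,h_2,u_1,u_2)$.

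A Hermite component of degree $p\ge1$ in $z_\theta$ has a fraction $2^{-p}$ of its squared norm on functions of $z_1$. It has the same fraction on functions of $z_2$. Since $c\rho^1+s\rho^2$ is a sum of two such functions, $\|r_\ell\|_2^2\le18\epsilon_\ell^2$. The terms of degree one give
\begin{align*}
\tfrac12\|\Theta^\theta-\Theta^1\|_2^2+\tfrac12\|\Theta^\theta-\Theta^2\|_2^2\le9\epsilon_\ell^2,
\end{align*}
and so $\|\Theta^1-\Theta^2\|_2\le6\epsilon_\ell$.

From now on, regard $(h_1,u_1)$ as pin number $\ell+1$. Then $\Theta^1$ is $\cF_{\ell+1}$-measurable. By Bessel's inequality, $\|\Theta_{\ell+1}-\Theta_\ell\|_2\le\epsilon_\ell$. Hence $\Theta_{\ell+1}$ is within $7\epsilon_\ell$ of an $\cF_{\ell+1}$-measurable matrix, and therefore of its own conditional mean given $\cF_{\ell+1}$. For $\ell\ge1$, put $B=\E[\Theta_\ell|\cF_\ell]$ and $\eta^2=\epsilon_{\ell-1}^2+\epsilon_\ell^2$. We have shown that
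\begin{align}
\|\rho_\ell-a_\ell-Bz\|_2\le7\eta.\label{eq:lin}
\end{align}

Let $\bar\xi=\E[\xi|h,\cF_\ell]$ and $\zeta=\E[z|y,h,\cF_\ell]$. Then $B=\E[(\xi-\bar\xi)\zeta^T|\cF_\ell]$ and $\E[\zeta\zeta^T|\cF_\ell]\preceq I$. Thus $BB^T\preceq\E[(\xi-\bar\xi)(\xi-\bar\xi)^T|\cF_\ell]$. This bound is $I$ in the first case, and at most $C_I(\cF_\ell)$ in the second. In both cases $\|V\|\le1$ and $\|VB\|\le1$.

\textit{Step 3: The residual.} Define
\begin{align*}
\omega=V\big(\rho_\ell-\bar\xi-B(y-\bar Sh)\big),
\end{align*}
with versions $\omega^1,\omega^2,\omega^\theta$. We show that $\omega$ can be recovered from a very noisy observation, and must therefore be small.

By~\eqref{eq:rot}, $\|\omega^\theta-c\omega^1-s\omega^2\|_2\le3\eta$. By~\eqref{eq:lin}, $\omega^1$ is within $7\eta$ of an $\cF_{\ell+1}$-measurable vector. The vector $\omega^\theta$ is measurable with respect to
\begin{align*}
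\cH=\sigma(\cF_{\ell+1},h_2,y_\theta)=\sigma(\cF_{\ell+1},h_2,su_2+z_\theta).
\end{align*}
So for $s\in(0,1]$, the vector $\omega^2$ is within $10\eta/s$ of an $\cH$-measurable vector. It follows that
\begin{align*}
\|\omega^2\|_2\le10\eta/s+\|\E[\omega^2|\cH]\|_2 .
\end{align*}

The vector $\rho^2$ is within $\eta$ of $\E[\xi_2|\cF_{\ell+1},h_2,y_2]$. This conditional mean is unchanged if we also condition on $z_1$, and the resulting field contains $\cH$. Thus $\E[\rho^2|\cH]$ is within $\eta$ of $\E[\xi_2|\cH]$. With $F=\E[S|\cH]-\bar S$, we get
\begin{align*}
\|\E[\omega^2|\cH]\|_2\le\eta+2\|\E[z_2|\cH]\|_2+\|Fh_2\|_2+\|FAh_2\|_2 .
\end{align*}
Since $z_2=sz_\theta+cz_\perp$ and $z_\perp$ is independent of $\cH$, we have $\|\E[z_2|\cH]\|_2\le s\sqrt n$.

Let $m_\ell(t)$ be the total minimum mean squared error of $S$ given $\cF_\ell$. It decreases in $\ell$ and in $t$, and lies in $[0,nmP]$. Put $\varrho=|h_2|$. We may realize $su_2+z_\theta$ as $(s\varrho S+N_1)h_2/\varrho$, where $N_1$ is a fresh standard Gaussian matrix. Revealing all of $s\varrho S+N_1$ can only increase $\|Fh_2\|_2$ and $\|FAh_2\|_2$. It also makes the estimate of $S$ independent of the direction of $h_2$. Hence both squared norms are at most
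\begin{align*}
\frac1m\,\E\big[\varrho^2\big(m_\ell(t)-m_{\ell+1}(t+s^2\varrho^2)\big)\big].
\end{align*}

\textit{Step 4: Averaging.} Average over $\ell$ and $t$. We have $\E\varrho^2=1$ and $\E\varrho^4\le3$. By telescoping, the last expression has mean at most $nP(1/L+3s^2/\tau)$. The mean of $\eta^2$ is at most $2n(1+P)/L$. Therefore
\begin{align*}
\|\omega\|_2^2\le\kappa_0\,n(1+P)\Big(\frac1{Ls^2}+\frac{s^2}\tau\Big)
\end{align*}
for an absolute constant $\kappa_0$. Choose $s^2=\sqrt{\tau/L}$.

Finally, replacing $B$ by the best $\cF$-measurable linear regression coefficient can only reduce $\|\omega\|_2$. Since $\E[(y-\bar Sh)(y-\bar Sh)^T|\cF]=G^{-1}$, that coefficient is $G$ for $\xi=z$, and $C_A(\cF)G$ for $\xi=SAh$. This proves the lemma.

\end{document}
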